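\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\ep}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\gld}{{\mathcal G}_{\mathrm{ld}}}
\newcommand{\esm}{{\mathcal E}_M}
\newcommand{\ns}{{\mathcal N}}
\newcommand{\ks}{{\mathcal K}}
\newcommand{\comp}{\subset\subset}
\newcommand{\cinfty}{{\mathcal C}^\infty}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{thr}{\hspace*{-3mm} \bf}[section]
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bp}{\begin{thr} {\bf Proposition. }}
\newcommand{\bc}{\begin{thr} {\bf Corollary. }}
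\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bd}{\begin{thr} {\bf Definition. }}
\newcommand{\bexs}{\begin{thr} {\bf Examples. }\rm}
\newcommand{\brem}{\begin{thr} {\bf Remark. }\rm}
\newcommand{\et}{\end{thr}}

\begin{document}

\title{Composition and gluing of manifold-valued\\ generalized functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every c-bounded Colombeau generalized function from a manifold $X$ to a manifold
$Y$ induces, by composition, a homomorphism $\gs(Y)\to\gs(X)$. We give a necessary
and sufficient topological condition for all unital homomorphisms to arise in this
way, and show that the same condition governs gluing. For compact connected $Y$
this leads to a sharp bound on the dimension: $\gs[\,\_\,,Y]$ is a sheaf on a
$d$-dimensional manifold if and only if $\pi_1(Y),\dots,\pi_{d-2}(Y)$ are finite.
The same bound holds for generalized vector bundle homomorphisms. We also construct
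manifolds which are not homotopy equivalent but have isomorphic Colombeau algebras.
\end{abstract}

\section{Introduction}

Flows of singular vector fields and geodesics of singular metrics are generalized
functions whose values lie in a manifold. To accommodate them in Colombeau's theory,
Kunzinger \cite{K} introduced the space $\gs[X,Y]$ of c-bounded generalized
functions from $X$ to $Y$. He defined their point values and proved that they can be
composed, provided the outer function maps each compact set into a single chart
(\cite{K}, Th.\ 2.16). Kunzinger, Steinbauer and Vickers removed this proviso and
showed that elements of $\gs[X,Y]$ are determined by their point values
(\cite{KSV1}, Ths.\ 3.5 and 3.6). In particular, composition gives an injective map
\begin{equation}\label{pull}
\gs[X,Y]\to\Hom(\gs(Y),\gs(X)),\qquad u\mapsto u^*,\qquad u^*(v):=v\circ u,
\end{equation}
into the set of unital homomorphisms of algebras over the generalized numbers. For
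smooth functions the corresponding map is bijective. A complete form of the
composition theorem should therefore say when (\ref{pull}) is bijective.

The closest earlier result is due to Vernaeve \cite{V}. He identified the right-hand
side of (\ref{pull}) with a space $\gld[X,Y]\supseteq\gs[X,Y]$ whose representatives
need only be defined on sets exhausting $X$ as $\eps\to0$. He noted that the two
spaces agree if each compact subset of $X$ is fixed pointwise by a smooth map
$X\to X$ with relatively compact image, and left undecided whether they can differ.
The difficulty disappears if the construction is changed so that representatives
depend smoothly on $\eps$. In that setting $\gs[\,\_\,,Y]$ is always a sheaf
(\cite{KSV2}, Th.\ 2.3) and (\ref{pull}) is always bijective (\cite{B}). These proofs
let $\eps$ vary with the point of $X$, and so do not apply to the space defined
in \cite{K}.

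In this paper we settle the question for the original space. In Section \ref{glob}
we show, for arbitrary $X$ and $Y$, that bijectivity of (\ref{pull}) is equivalent to
a gluing property, to a point value description of $\gs[X,Y]$, and to an extension
property of continuous maps. Section \ref{crit} contains the main result, Theorem
\ref{main}, which for compact connected $Y$ reads as follows.
\begin{quote}\em
Let $X$ have dimension $d$. The following are equivalent: $\gs[\,\_\,,Y]$ is a sheaf
on $X$; the map (\ref{pull}) is bijective for every open subset of $X$; the groups
$\pi_1(Y),\dots,\pi_{d-2}(Y)$ are finite.
\end{quote}
For instance, $S^m$-valued generalized functions can always be glued on manifolds of
dimension at most $m+1$, but not on open subsets of $\R^{m+2}$. Section \ref{vb}
extends the result to generalized vector bundle homomorphisms. In Section \ref{iso}
we show that, from dimension four on, the algebra $\gs(X)$ does not even determine
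the homotopy type of $X$.

The obstruction arises because the homotopy class of $u_\eps$ on a fixed compact set
may change infinitely often as $\eps\to0$. The means of exploiting this, namely
solenoids and the Mittag-Leffler condition, are classical in the theory of phantom
maps (cf.\ \cite{McG}). The use of a tubular neighborhood of $Y$ is taken from
\cite{KSV2,V}. The most delicate case is $d=3$, where $\pi_1(Y)$ may be any infinite
finitely presented group. There we use commutators of conjugates, a device familiar
from algebraic geometry over groups \cite{BMR}.

We close the introduction by fixing notation and stating the results we need.
Manifolds are smooth, Hausdorff, second countable and without boundary. The target
$Y$ is connected and is realized as a closed submanifold of some $\R^s$. We fix a
smooth map $\rho:\R^s\to\R^s$ which agrees near $Y$ with the retraction of a tubular
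neighborhood onto $Y$. An exhaustion of $X$ is a sequence $K_n\comp X$ with
$K_n\subseteq K_{n+1}^\circ$ and $\bigcup_nK_n=X$. By $[A,Y]$ we denote the set of
homotopy classes of continuous maps $A\to Y$.

Let $I=(0,1]$. A net in $\cinfty(X,\C)^I$ is moderate if each of its derivatives is,
on each compact set, $O(\eps^{-N})$ for some $N$. It is negligible if this holds with
$O(\eps^m)$ for every $m$. No regularity in $\eps$ is assumed. The quotient
$\gs(X)=\esm(X)/\ns(X)$ of the moderate by the negligible nets defines a sheaf of
algebras over the ring $\ks$ of generalized complex numbers. As in \cite{K},
$\tilde X_c$ is the set of compactly supported generalized points of $X$.

We call a net $(u_\eps)_\eps\in\cinfty(X,\R^s)^I$ {\em admissible} if its components
are moderate and
$$
\forall K\comp X\ \exists L\comp Y\ \exists\eps_0>0\ \forall\eps<\eps_0:\
u_\eps(K)\subseteq L .
$$
We call it {\em global} if in addition $u_\eps(X)\subseteq Y$ for all $\eps$. Then
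$\gld[X,Y]\subseteq\gs(X)^s$ is the set of classes of admissible nets. By
\cite{KSV1}, Prop.\ 3.2 and Th.\ 3.3, $\gs[X,Y]$ is the subset of classes of global
nets (cf.\ \cite{KSV2}, Prop.\ 2.2). The following two facts are proved in \cite{V},
Appendix and Th.\ 5.1.
\begin{itemize}
\item[(V1)] An element $u\in\gs(X)^s$ lies in $\gld[X,Y]$ if and only if
$u(\tilde X_c)\subseteq\tilde Y_c$. Equivalently, for one (hence every)
representative and each $K\comp X$ there is $L\comp Y$ with
$\sup_{x\in K}\mathrm{dist}(u_\eps(x),L)=O(\eps^m)$ for all $m$.
\item[(V2)] $u\mapsto u^*$ is a bijection from $\gld[X,Y]$ onto
$\Hom(\gs(Y),\gs(X))$.
\end{itemize}
The last condition in (V1) is local, so $\gld[\,\_\,,Y]$ is a subsheaf of
$\gs(\,\_\,)^s$. From topology we will repeatedly use:
\begin{itemize}
\item[(T1)] If $A$ is closed in a metrizable space $Z$, $f:Z\to Y$ is continuous and
$g:A\to Y$ is homotopic to $f|_A$, then $g$ extends to a map on $Z$ homotopic to $f$
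(Borsuk's theorem, \cite{Hu}, Ch.\ IV).
\item[(T2)] For $L\comp Y$ there is $\delta>0$ such that continuous maps $f:A\to L$
and $g:A\to\R^s$ with $|f-g|<\delta$ are joined, after composition with $\rho$, by
the homotopy $\rho\circ((1-t)f+tg)$ in $Y$.
\end{itemize}

\section{Global representatives}\label{glob}

Throughout this section $(K_n)_{n\ge1}$ is a fixed exhaustion of $X$. We first observe
that $\gld[\,\_\,,Y]$ is obtained from $\gs[\,\_\,,Y]$ by a single gluing.

\blem\label{two}
There are open sets $U_0,U_1$ covering $X$ such that $u|_{U_i}\in\gs[U_i,Y]$ for every
$u\in\gld[X,Y]$ and $i=0,1$.
\et
\pr Put $K_0=\emptyset$ and $W_n=K_{n+1}^\circ\setminus K_{n-1}$. Let $U_i$ be the
union of the pairwise disjoint sets $W_n$ with $n\equiv i$ mod $2$. Let
$(u_\eps)_\eps$ be admissible. On $W_n$ put $v_\eps=u_\eps$ if
$u_\eps(W_n)\subseteq Y$, and let $v_\eps$ be a constant in $Y$ otherwise. For fixed
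$n$ the first alternative holds for small $\eps$, and a compact subset of $U_i$ lies
in finitely many of the sets $W_n$ making up $U_i$. So $(v_\eps)_\eps$ is a global
representative of $u|_{U_i}$.
\ep

Moderateness puts no restriction on the maps occurring in a net, provided they are run
through slowly enough.

\blem\label{slow}
For any sequence $(h_n)_n$ in $\cinfty(X,\R^s)$ there is $\nu:I\to\N$ with
$\nu(\eps)\to\infty$ as $\eps\to0$ such that $(h_{\nu(\eps)})_\eps$ is moderate. The
same $\nu$ can be used for finitely many such sequences on different manifolds.
\et
\pr Let $\|\,\,\|_n$ be an increasing sequence of seminorms defining the topology of
$\cinfty(X,\R^s)$. Choose $\eps_n$ strictly decreasing to $0$ with
$\|h_n\|_n\le1/\eps_n$, for all the given sequences. Put $\nu(\eps)=n$ for
$\eps_{n+1}<\eps\le\eps_n$ and $\nu(\eps)=1$ for $\eps>\eps_1$. Then
$\|h_{\nu(\eps)}\|_j\le1/\eps$ for $\eps\le\eps_j$.
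\ep

Let us call a continuous map from a compact subset of $X$ to $Y$ {\em extendable} if it
is the restriction of a continuous map $X\to Y$. By (T1) this depends only on its
homotopy class.

\bp\label{single}
Let $(u_\eps)_\eps$ be an admissible representative of $u\in\gld[X,Y]$. Then
$u\in\gs[X,Y]$ if and only if, for each $K\comp X$, the map $u_\eps|_K:K\to Y$ is
extendable for all sufficiently small $\eps$.
\et
\pr If $(v_\eps)_\eps$ is a global representative of $u$, then by (T2) $u_\eps|_K$ is
homotopic to $v_\eps|_K$ for small $\eps$, hence extendable.

Conversely, choose $\eps_n$ strictly decreasing to $0$ such that $u_\eps|_{K_{n+1}}$
takes values in $Y$ and is extendable for $\eps\le\eps_n$. Any extension is smooth near
$K_n$. So for $\eps_{n+1}<\eps\le\eps_n$ Whitney's approximation theorem (\cite{Lee},
Th.\ 6.26) gives a smooth map $v_\eps:X\to Y$ which agrees with $u_\eps$ on $K_n$. For
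$\eps>\eps_1$ let $v_\eps$ be a constant in $Y$. Near any compact set $v_\eps=u_\eps$
for small $\eps$, so $(v_\eps)_\eps$ is a global representative of $u$.
\ep

\bd\label{extdef}
The pair $(X,Y)$ has the extension property if for each $K\comp X$ and each sequence
$L_j\comp Y$ there is $n$ with $K\subseteq K_n$ such that $f|_K$ is extendable
whenever $f:K_n\to Y$ is continuous and $f(K_j)\subseteq L_j$ for $1\le j\le n$.
\et

The next result shows in particular that this notion is independent of the exhaustion.

\bt\label{criterion}
The following are equivalent.
\begin{itemize}
\item[(a)] The composition map (\ref{pull}) is bijective.
\item[(b)] $\gs[X,Y]=\{u\in\gs(X)^s\mid u(\tilde X_c)\subseteq\tilde Y_c\}$.
\item[(c)] $\gs[X,Y]=\gld[X,Y]$.
\item[(d)] For each open cover $(U_\alpha)_\alpha$ of $X$, each family
$u_\alpha\in\gs[U_\alpha,Y]$ which agrees on overlaps consists of the restrictions of
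a unique $u\in\gs[X,Y]$.
\item[(e)] Statement (d) holds for covers by two open sets.
\item[(f)] $(X,Y)$ has the extension property.
\end{itemize}
\et
\pr (a), (b) and (c) are equivalent by (V1) and (V2). Since $\gld[\,\_\,,Y]$ is a
sheaf, (c) implies (d). Clearly (d) implies (e), and (e) implies (c) by Lemma
\ref{two}.

(f)$\Rightarrow$(c): Let $(u_\eps)_\eps$ be admissible and $K\comp X$. Choose
$L_j\comp Y$ such that, for each $j$, $u_\eps(K_j)\subseteq L_j$ for small $\eps$. Take
$n$ as in Definition \ref{extdef}. For small $\eps$ the map $u_\eps|_{K_n}$ satisfies
the $n$ conditions required there, so $u_\eps|_K$ is extendable. Now apply Proposition
\ref{single}.

(c)$\Rightarrow$(f): Suppose that (f) fails for $K$ and $(L_j)_j$, and let
$K\subseteq K_{n_0}$. For each $n\ge n_0$ there is a continuous $f_n:K_n\to Y$ with
$f_n(K_j)\subseteq L_j$ ($j\le n$) such that $f_n|_K$ is not extendable. Approximate
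$f_n$ uniformly on $K_n$ by some $g_n\in\cinfty(X,\R^s)$ and put $h_n=\rho\circ g_n$.
If the approximation is close enough, then by (T2) $h_n|_{K_n}$ is a map into $Y$
homotopic to $f_n$, and $|h_n-f_n|\le1$ on $K_n$. Put $h_n=h_{n_0}$ for $n<n_0$, and
$u_\eps=h_{\nu(\eps)}$ with $\nu$ as in Lemma \ref{slow}.

For each $j$ and small $\eps$, $u_\eps(K_j)$ lies in
$\{y\in Y\mid\mathrm{dist}(y,L_j)\le1\}$, which is compact because $Y$ is closed in
$\R^s$. Thus $(u_\eps)_\eps$ is admissible. No $u_\eps|_K$ is extendable, so by
Proposition \ref{single} its class does not lie in $\gs[X,Y]$.
\ep

To verify the extension property we will use a standard argument. Recall that a tower
of sets $T_1\leftarrow T_2\leftarrow\cdots$ satisfies the Mittag-Leffler condition if
for each $n$ the image of $T_m$ in $T_n$ is independent of $m$ for large $m$.

\blem\label{ml}
Let $Z=\bigcup_nZ_n$ be a manifold with an exhaustion, or a CW complex with an
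increasing sequence of finite subcomplexes. Let $T_n\subseteq[Z_n,Y]$ form a tower
under restriction which satisfies the Mittag-Leffler condition. Then for each $n$
there is $m\ge n$ with the following property. If $f:Z_m\to Y$ has its class in $T_m$,
then $f|_{Z_n}$ has a continuous extension $g:Z\to Y$ such that $g|_{Z_j}$ has its
class in $T_j$ for all $j\ge n$.
\et
\pr Let $S_j$ be the eventual image in $T_j$. Each map $S_{j+1}\to S_j$ is onto. Choose
$m$ such that $T_m$ maps into $S_n$. By (T1) we can extend $f|_{Z_n}$ successively to
$Z_{n+1},Z_{n+2},\dots$, keeping the class on $Z_j$ in $S_j$.
\ep

\brem\label{mlrem}
(i) By Lemma \ref{ml}, $(X,Y)$ has the extension property if the tower $([K_n,Y])_n$
satisfies the Mittag-Leffler condition. For compact $Y$ the converse holds as well.
Indeed, taking $K=K_n$ and $L_j=Y$ in Definition \ref{extdef} shows that for large $m$
the image of $[K_m,Y]$ in $[K_n,Y]$ is that of $[X,Y]$.

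(ii) If an admissible net is continuous in $(\eps,x)$, then the class of
$u_\eps|_{K_n}$ is constant for small $\eps$. Lemma \ref{ml}, applied to the resulting
tower of one-point sets, shows that this class is extendable. This explains why no
obstruction appears in \cite{KSV2,B}.
\et

\section{The critical dimension}\label{crit}

We set
$$
\kappa(Y):=\inf\{k\ge1\mid\pi_k(Y)\mbox{ is infinite}\}\in\N\cup\{\infty\}.
$$

\bt\label{main}
Suppose that $\kappa(Y)=\infty$ or that $\pi_{\kappa(Y)}(Y)$ is finitely generated. For
any nonempty manifold $X$ the following are equivalent.
\begin{itemize}
\item[(a)] For each open $U\subseteq X$, every unital $\ks$-algebra homomorphism
$\gs(Y)\to\gs(U)$ is composition with a unique element of $\gs[U,Y]$.
\item[(b)] $\gs[\,\_\,,Y]$ is a sheaf on $X$.
\item[(c)] $\dim X\le\kappa(Y)+1$.
\end{itemize}
Without any hypothesis on $Y$, (a) and (b) are equivalent and follow from (c).
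\et

The hypothesis holds whenever $Y$ has the homotopy type of a finite complex, in
particular if $Y$ is compact or the interior of a compact manifold with boundary.
Indeed, $\pi_1(Y)$ is then finitely generated. If it is finite, the universal cover has
finitely generated homology, so all homotopy groups are finitely generated by Serre's
theorem \cite{S}.

We begin the proof with the sufficiency of (c).

\bp\label{pos}
Let $d\ge2$ and $\dim X\le d$, and let $\pi_j(Y)$ be finite for $1\le j\le d-2$. Then
each $K\comp X$ lies in some $K'\comp X$ such that $f|_K$ is extendable for every
continuous $f:K'\to Y$. In particular, $(X,Y)$ has the extension property.
\et
\pr Since $K$ meets only finitely many components, we may assume that $X$ is connected.
If $X$ is compact we take $K'=X$. Otherwise, by a theorem of Whitehead \cite{W}, $X$ is
homotopy equivalent to a countable CW complex $Z$ of dimension at most $d-1$. Choose
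maps $a:X\to Z$ and $b:Z\to X$ and a homotopy $H$ from $\id_X$ to $b\circ a$. Write $Z$
as an increasing union of finite subcomplexes $Z_n$ with $a(K)\subseteq Z_1$. Let $Z'$
and $Z_n'$ be the $(d-2)$-skeleta of $Z$ and $Z_n$.

Each set $[Z_n',Y]$ is finite. This follows by induction on the number of cells: up to
homotopy, a map has at most $|\pi_j(Y)|$ extensions over an additional $j$-cell, and
only one if $j=0$. Let $T_n\subseteq[Z_n',Y]$ consist of the classes which extend to
$Z_n$. The $T_n$ form a tower of finite sets, so they satisfy the Mittag-Leffler
condition. Take $m$ as in Lemma \ref{ml} for $Z'$ and $n=1$, and put
$$
K':=H(K\times[0,1])\cup b(Z_m).
$$

Let $f:K'\to Y$ be continuous. The class of $f\circ b|_{Z_m'}$ lies in $T_m$. Hence
$f\circ b|_{Z_1'}$ extends to a map $g':Z'\to Y$ whose restriction to each $Z_j'$
extends to $Z_j$. It follows that $g'$ is null-homotopic on the attaching map of every
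$(d-1)$-cell of $Z$. We may therefore extend $g'$ to $g:Z\to Y$, using $f\circ b$ on
the $(d-1)$-cells of $Z_1$ and arbitrary null-homotopies on the others. On $K$ we have
$g\circ a=f\circ b\circ a$, which is homotopic to $f|_K$ via $f\circ H$. Thus $f|_K$ is
extendable.
\ep

For the converse we need two lemmas which deal with the case $\kappa(Y)=1$. Given free
groups $F_n$ and homomorphisms $\vphi_n:F_n\to F_{n+1}$, we write
$\Phi_n=\vphi_{n-1}\circ\dots\circ\vphi_1:F_1\to F_n$, with $\Phi_1=\id$. For a group
$G$ the sets
$$
A_n(G):=\{\theta\circ\Phi_n\mid\theta\in\Hom(F_n,G)\}\subseteq\Hom(F_1,G)
$$
form a decreasing sequence.

\blem\label{group}
Let $G$ be an infinite finitely generated group. There are free groups $F_n$ of finite
positive rank and homomorphisms $\vphi_n:F_n\to F_{n+1}$ such that the sequence
$(A_n(G))_n$ is not eventually constant.
\et
\pr If $\bar G$ is a quotient of $G$, then $A_n(G)$ maps onto $A_n(\bar G)$, since
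$F_n$ is free. So we may replace $G$ by any infinite quotient. Subgroups of finite
index in $G$ are finitely generated. Hence the union of a chain of normal subgroups of
infinite index again has infinite index, and by Zorn's lemma there is a maximal such
subgroup. Factoring it out, we may assume that every nontrivial normal subgroup of $G$
has finite index.

Suppose first that $G$ has an abelian subgroup of finite index. Then it has a normal
subgroup $G_0\cong\Z^l$, $l\ge1$, of finite index $N$. Let $F_n=\Z$, let $\vphi_1$ be
multiplication by $N$, and let $\vphi_n$ be multiplication by $2$ for $n\ge2$. For
$n\ge2$, $A_n(G)$ can be identified with the set of $2^{n-2}N$-th powers in $G$. This
set contains a nontrivial element and lies in $2^{n-2}G_0$. The intersection of all
these sets is trivial, so the sequence is not eventually constant.

Now suppose that $G$ has no abelian subgroup of finite index. Then
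\begin{equation}\label{prime}
\forall g,h\in G\setminus\{1\}\ \exists c\in G:\ [cgc^{-1},h]\ne1 .
\end{equation}
For otherwise the normal closures of $g$ and $h$ would commute, and their intersection
would be abelian and of finite index.

Let $g_1,\dots,g_r$ generate $G$. Choose words $w_1,w_2,\dots$ in letters
$a_1,\dots,a_r$ whose values $t_n=w_n(g_1,\dots,g_r)$ are pairwise distinct. Let $F_n$
be free on
$$
a_1,\dots,a_r,\ x,\ z,\ y_1,\dots,y_{n-1}.
$$
Put $c_n=y_nw_n^{-1}xy_n^{-1}\in F_{n+1}$. Let $\vphi_n$ send $z$ to $[c_n,z]$ and fix
all other generators. Then $\Phi_n$ fixes the $a_i$ and $x$, and
$$
\Phi_n(z)=[c_1,[c_2,\dots,[c_{n-1},z]\dots]] .
$$
We define $\theta:F_n\to G$ as follows. Put $\theta(a_i)=g_i$ and $\theta(x)=t_n$, and
let $\theta(z)$ be any nontrivial element. For $j<n$ we have
$\theta(w_j^{-1}x)=t_j^{-1}t_n\ne1$. So by (\ref{prime}) we can choose
$\theta(y_{n-1}),\dots,\theta(y_1)$, in this order, such that $\theta(\Phi_n(z))\ne1$.

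Suppose that $\theta\circ\Phi_n=\theta'\circ\Phi_{n+1}$ for some
$\theta':F_{n+1}\to G$. Then $\theta'(a_i)=g_i$ and $\theta'(x)=t_n$. Hence
$\theta'(c_n)=1$ and so $\theta'(\Phi_{n+1}(z))=1$, a contradiction. Thus
$A_{n+1}(G)\ne A_n(G)$ for all $n$.
\ep

\blem\label{handle}
Let $\vphi_n:F_n\to F_{n+1}$ be homomorphisms of free groups of finite positive rank.
There are handlebodies $M_n\subseteq S^3$ with $M_n\subseteq M_{n+1}^\circ$, a point
$*\in M_1$, and isomorphisms $\pi_1(M_n,*)\cong F_n$ under which the inclusions induce
the $\vphi_n$.
\et
\pr We work in the piecewise linear category (see \cite{RS}). We construct $M_n$
together with disjoint co-oriented meridian discs, one for each generator of $F_n$,
which miss $*$ and cut $M_n$ into a ball. The isomorphism $\pi_1(M_n,*)\cong F_n$
assigns to a loop the word recording its signed crossings with these discs. For $M_1$
we take a standard handlebody.

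Let $M_n$ be given. For each generator $e$ of $F_n$ write $\vphi_n(e)$ as a word in the
generators of $F_{n+1}$. Take nearby parallel copies of the disc belonging to $e$, one
for each letter of this word. Label and co-orient them so that a path crossing them in
the positive direction of the original disc spells $\vphi_n(e)$. Enlarge all these
copies slightly into an outer collar of $\partial M_n$. For each generator of $F_{n+1}$
add one more small co-oriented disc, disjoint from $M_n$ and from all other discs, and
labelled by that generator.

Since $\partial M_n$ is connected, so is $S^3\setminus M_n$. Our discs do not separate
this set: the part of each disc outside $M_n$ is connected and contains the boundary
circle, so that paths can be diverted round this circle. Hence any two of the discs can
be joined along their boundaries by a thin band which avoids $M_n$ and otherwise avoids
all discs. Inserting a half twist if necessary, we can match the co-orientations. The
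new collection of discs has the same properties. We repeat this until each label is
carried by a single disc, and obtain disjoint embedded discs $D_1,\dots,D_l$, where $l$
is the rank of $F_{n+1}$.

In the same way, join $\partial D_j$ to $\partial D_{j+1}$ ($1\le j<l$) by disjoint
arcs outside $M_n$ whose interiors miss the discs. Let $\Lambda$ be the union of these
arcs and the circles $\partial D_j$. Let $M_{n+1}$ be the closure of the complement of
a thin regular neighborhood of $\Lambda$. Then $M_n\subseteq M_{n+1}^\circ$.

Cutting $M_{n+1}$ along the discs $D_j\cap M_{n+1}$ gives the closure of the complement
of a regular neighborhood of $\Lambda\cup\bigcup_jD_j$. This complex is collapsible.
So its regular neighborhood is a ball, and so is the closure of the complement of that
ball in $S^3$. Thus $M_{n+1}$ is a handlebody with meridian discs $D_j\cap M_{n+1}$. A
loop in $M_n$ which crosses the disc of $e$ once, and no other meridian disc, meets the
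$D_j$ only in the copies of that disc. It therefore spells $\vphi_n(e)$.
\ep

\bp\label{neg}
Suppose that $\pi_k(Y)$ is infinite and finitely generated for some $k\ge1$. For each
$d\ge k+2$ there is an open set $\Om\subseteq\R^d$ such that $(\Om,Y)$ does not have
the extension property.
\et
\pr We will construct compact proper subsets $M_n$ of $S^{k+2}$ with
$M_n\subseteq M_{n+1}^\circ$, a set $L\comp Y$, and continuous maps $f_n:M_n\to L$ such
that no $f_n|_{M_1}$ extends to a continuous map from $\Om_0:=\bigcup_nM_n$ to $Y$.

This suffices. Indeed, $\Om_0$ is open, and $\Om_0\ne S^{k+2}$ by compactness, so we
may regard it as a subset of $\R^{k+2}$. Let $\Om=\Om_0\times\R^{d-k-2}$ and
$K_n=M_n\times[-n,n]^{d-k-2}$. The maps $(x,t)\mapsto f_n(x)$ then violate Definition
\ref{extdef} for $K=K_1$ and $L_j=L$.

Let $k=1$. Apply Lemma \ref{group} to $G=\pi_1(Y,y_0)$, and let the $M_n$ be as in
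Lemma \ref{handle}. Let $L$ be the union of the images of finitely many loops which
generate $G$. For each $n$ there is $\theta_n:F_n\to G$ with
$\theta_n\circ\Phi_n\notin\bigcap_mA_m(G)$. Since $M_n$ is homotopy equivalent to a
wedge of circles, $\theta_n$ is induced by a map $f_n:(M_n,*)\to(Y,y_0)$ with values in
$L$. If $f_n|_{M_1}$ had an extension to $\Om_0$, its restriction to $M_m$ would show
that $\theta_n\circ\Phi_n\in A_m(G)$, for every $m$. This is a contradiction.

Let $k\ge2$. Choose closed tubular neighborhoods $V_n$ of smoothly embedded circles in
$S^{k+2}$ such that $V_{n+1}\subseteq V_n^\circ$ and the core of $V_{n+1}$ winds twice
around $V_n$. Put $M_n=S^{k+2}\setminus V_n^\circ$. The circles have codimension at
least $3$, so $M_n$ is simply connected. By Alexander duality it has the homology of
$S^k$, and the inclusion $M_n\to M_{n+1}$ induces multiplication by $\pm2$ on $H_k$.
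By the theorems of Hurewicz and Whitehead (see \cite{Ha}) there are homotopy
equivalences $e_n:M_n\to S^k$. We choose them to send a fixed point of $M_1$ to the
base point.

Let $\alpha:S^k\to Y$ represent an element $[\alpha]$ of infinite order in $\pi_k(Y)$.
Put $L=\alpha(S^k)$ and $f_n=\alpha\circ e_n$. Then $f_n|_{M_1}$ sends a generator of
$\pi_k(M_1)$ to $\pm2^{n-1}[\alpha]$. If it extended to $\Om_0$, this element would be
divisible by $2^{m-1}$ for every $m$. In a finitely generated abelian group this is
impossible for an element of infinite order.
\ep

\noindent{\bf Proof of Theorem \ref{main}.}
By Theorem \ref{criterion}, both (a) and (b) say that $(U,Y)$ has the extension
property for every open $U\subseteq X$. If (c) holds, this follows from Proposition
\ref{pos} with $d=\max(2,\dim X)$. If (c) fails, then $d=\dim X\ge\kappa(Y)+2$. Since
$X$ contains an open set diffeomorphic to $\R^d$, Proposition \ref{neg} provides an
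open $U\subseteq X$ for which the extension property fails.
\ep

\bc
Let $Y$ be compact and of dimension $m\ge1$. Then $\gs[\,\_\,,Y]$ is a sheaf on every
manifold of dimension at most $2$, and on no nonempty manifold of dimension at least
$m+2$.
\et
\pr It suffices to show that $\kappa(Y)\le m$. Otherwise the universal cover of $Y$ is
compact and has finite homotopy groups in degrees at most $m$. By Serre's Hurewicz
theorem modulo finite groups \cite{S}, its $m$-th homology group is then finite. But
this group is $\Z$.
\ep

\bexs\label{exs}
\begin{itemize}
\item[(i)] For $Y=S^m$ the sheaf property holds precisely when $\dim X\le m+1$.
\item[(ii)] Let $Y$ be a nontrivial compact connected Lie group. If $Y$ is semisimple,
then $\kappa(Y)=3$, and otherwise $\kappa(Y)=1$. So $SU(2)$-valued generalized
functions can always be glued on a four-dimensional spacetime, whereas $U(1)$-valued
ones cannot.
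\item[(iii)] Apply Lemma \ref{handle} with $F_n=\Z$ and $\vphi_n$ multiplication by
$2$, and let $B=\bigcup_nM_n\subseteq\R^3$. There is a map $M_n\to S^1$ with winding
number $2^{n-1}$ on the core of $M_1$, while every continuous map $B\to S^1$ has
winding number $0$ there. Running slowly through these maps gives an element of
$\gld[B,S^1]\setminus\gs[B,S^1]$. In particular, $B$ does not satisfy Vernaeve's
condition. Nevertheless $\gld[B,S^2]=\gs[B,S^2]$ by (i).
\item[(iv)] Finite generation cannot be dropped from Theorem \ref{main}. Apply Lemma
\ref{handle} with $F_n=\Z$ and $\vphi_n$ multiplication by $n+1$, and let
$Y=\bigcup_nM_n$. This is a $K(\Q,1)$, so $\kappa(Y)=1$. Exhaust an arbitrary $X$ by
compact submanifolds with boundary $K_n$. Then the sets $[K_n,Y]=H^1(K_n;\Q)$ form a
tower of finite-dimensional vector spaces, which satisfies the Mittag-Leffler
condition. By Remark \ref{mlrem}, $\gs[\,\_\,,Y]$ is a sheaf on every manifold. For
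targets outside the hypothesis of Theorem \ref{main}, the exact answer is the one given
by Theorem \ref{criterion}.
\end{itemize}
\et

\section{Generalized vector bundle homomorphisms}\label{vb}

Let $(E,X,\pi_X)$ and $(F,Y,\pi_Y)$ be vector bundles over $\K=\R$ or $\C$. For a
vector bundle homomorphism $f$ we denote by $\underline f$ its base map. We write
$f^{(2)}_{\Psi\Phi}$ for its matrix part in vector bundle charts $(V,\Phi)$ and
$(W,\Psi)$, where $\Phi$ lies over the chart $\vphi$. According to \cite{K}, Defs.\ 3.1
and 3.2, a net $(u_\eps)_\eps$ of homomorphisms is moderate if its base maps are
moderate and c-bounded, and all derivatives of its matrix parts have moderate growth on
$L\cap\underline{u_\eps}^{-1}(L')$ for $L\comp V$ and $L'\comp W$. Two such nets are
equivalent if their base maps are equivalent and their matrix parts differ negligibly
at those points of $L$ which both base maps send into $L'$. The quotient is
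$\Hom_\gs[E,F]$. With smooth dependence on $\eps$ these spaces always form a sheaf
(\cite{KSV2}, Th.\ 2.5). In the original setting we have the following result.

\bt
$U\mapsto\Hom_\gs[E|_U,F]$ is a sheaf on $X$ if and only if $\gs[\,\_\,,Y]$ is. Under
the hypotheses of Theorem \ref{main} this happens if and only if
$\dim X\le\kappa(Y)+1$.
\et
\pr Realize $E$ and $F$ as subbundles of $X\times\K^a$ and $Y\times\K^b$, and let $P_E$
and $P_F$ be the smooth fields of orthogonal projections onto their fibers. A
homomorphism $f$ is then the same as a pair $(\underline f,A)$, where $A$ is a smooth
$b\times a$ matrix function on $X$ with $A=(P_F\circ\underline f)AP_E$. On
$V\cap\underline f^{-1}(W)$ we have
$$
f^{(2)}_{\Psi\Phi}\circ\vphi=(S\circ\underline f)\,A\,T,\qquad
A=(S'\circ\underline f)\,(f^{(2)}_{\Psi\Phi}\circ\vphi)\,T',
$$
with smooth matrix functions $S,S'$ on $W$ and $T,T'$ on $V$ which depend only on the
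charts.

For estimates over $L'\comp W$ we may cut off $S$ and $S'$ away from $L'$ and regard
them as smooth functions on $Y$. Their compositions with a moderate net of base maps
are then moderate, and change negligibly when this net is replaced by an equivalent
one. By c-boundedness, finitely many sets $L'$ suffice over any compact subset of $X$.
They can be chosen so that, for small $\eps$, the values of two equivalent nets of base
maps at any point of this subset lie in a common $L'$.

The Leibniz rule now gives the following description. A net
$(\underline{u_\eps},A_\eps)_\eps$ is moderate if and only if
$(\underline{u_\eps})_\eps$ is a global net and $(A_\eps)_\eps$ is moderate. Two such
nets are equivalent if and only if they define the same pair
$(\underline u,A)\in\gs[X,Y]\times\gs(X)^{b\times a}$. In particular, elements of
$\Hom_\gs[E,F]$ are determined by their restrictions to an open cover.

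Suppose that $\gs[\,\_\,,Y]$ is a sheaf. Let $(\underline{u_\alpha},A_\alpha)$ be a
coherent family on an open cover of $U$. The base maps glue to some $w\in\gs[U,Y]$ with
a global representative $(w_\eps)_\eps$. The $A_\alpha$ glue to some
$A\in\gs(U)^{b\times a}$ with a $\K$-valued representative $(A_\eps)_\eps$. Then
$(w_\eps,(P_F\circ w_\eps)A_\eps P_E)_\eps$ is a moderate net of homomorphisms whose
class restricts to the given family.

Conversely, any coherent family of base maps can be equipped with $A_\alpha=0$. Gluing
these homomorphisms also glues the base maps.
\ep

\section{Isomorphisms of Colombeau algebras}\label{iso}

By (V2), mutually inverse isomorphisms between two Colombeau algebras are induced by
locally defined generalized functions $u$ and $v$, and by \cite{V}, Th.\ 5.1, the two
manifolds have the same dimension. If both are compact, then $u_\eps\circ v_\eps$ and
$v_\eps\circ u_\eps$ converge to the identity in ${\mathcal C}^1$. They are therefore
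diffeomorphisms for small $\eps$, and so is $u_\eps$. For non-compact manifolds the
situation is different.

\bt
For each $d\ge4$ there are connected $d$-dimensional manifolds $X$ and $Y$ such that:
\begin{itemize}
\item[(i)] $\gs(X)$ and $\gs(Y)$ are isomorphic $\ks$-algebras.
\item[(ii)] $H^1(X;\Z)=0$ and $H^1(Y;\Z)=\Z$. In particular, $X$ and $Y$ are not
homotopy equivalent.
\item[(iii)] No isomorphism $\gs(Y)\to\gs(X)$ is composition with an element of
$\gs[X,Y]$.
\end{itemize}
\et
\pr Let $B=\bigcup_nM_n$ be as in Example \ref{exs} (iii). Put $N=B\times\R^{d-4}$ and
$K_n=M_n\times[-n,n]^{d-4}$. Then $H_1(N)=\Z[1/2]$ and $H_2(N)=0$. By the universal
coefficient theorem,
$$
H^1(N;\Z)=0,\qquad H^2(N;\Z)=\mathrm{Ext}(\Z[1/2],\Z)\cong\Z_2/\Z,
$$
where $\Z_2$ denotes the $2$-adic integers. The last group is uncountable and its
torsion subgroup is countable, so it contains an element $e$ of infinite order. Let
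$X\to N$ be a smooth principal circle bundle with Euler class $e$, and let
$Y=N\times S^1$. Then $H^1(Y;\Z)=\Z$. In the Gysin sequence
$$
H^1(N;\Z)\longrightarrow H^1(X;\Z)\longrightarrow H^0(N;\Z)
\stackrel{e}{\longrightarrow}H^2(N;\Z)
$$
the first group vanishes and the last map is injective. So $H^1(X;\Z)=0$, which proves
(ii).

The open set $K_{n+1}^\circ$ is homotopy equivalent to a circle. Hence $X$ has a smooth
trivialization $\tau_n:X|_{K_{n+1}^\circ}\to K_{n+1}^\circ\times S^1$. Embed $X$ and
$Y$ as closed submanifolds of $\R^s$. Multiplying by cut-off functions, we obtain
$a_n\in\cinfty(X,\R^s)$ and $b_n\in\cinfty(Y,\R^s)$ which agree over $K_n$ with
$\tau_n$ and $\tau_n^{-1}$, respectively. Choose $\nu$ as in Lemma \ref{slow} for both
sequences, and put $u_\eps=a_{\nu(\eps)}$ and $v_\eps=b_{\nu(\eps)}$.

For fixed $j$ and small $\eps$, these maps restrict to mutually inverse bijections
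between the compact sets $X|_{K_j}$ and $K_j\times S^1$. Thus they define
$u\in\gld[X,Y]$ and $v\in\gld[Y,X]$, and the homomorphisms $u^*$ and $v^*$ are inverse
to each other. This proves (i).

Finally, suppose that some $u\in\gs[X,Y]$, with a global representative
$(u_\eps)_\eps$, induces an isomorphism. By (V2) its inverse is $v^*$ for some
$v\in\gld[Y,X]$, with an admissible representative $(v_\eps)_\eps$. Applying
$v^*\circ u^*=\id$ to the coordinate functions, we see that $u_\eps\circ v_\eps\to\id$
uniformly on a circle $C=\{p\}\times S^1$. Let $q:Y\to S^1$ be the projection. For
small $\eps$ the map $q\circ u_\eps\circ v_\eps|_C$ then has degree one. But
$q\circ u_\eps:X\to S^1$ is null-homotopic because $H^1(X;\Z)=0$. This contradiction
proves (iii).
\ep

We have not determined whether $4$ is the least dimension in which this phenomenon
occurs.

\end{document}
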